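\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathbb H}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\Abar}{\overline{\mathcal A}}
\newcommand{\Nbar}{\overline{N_0'}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fil}{Fil}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Five-nodal quartics and the slope of $\Abar_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farkas, Grushevsky, Salvati Manni and Verra that the effective cone of $\Abar_5$ has slope $54/7$, attained by the component $\Nbar$ of the Andreotti-Mayer divisor. The proof counts the zeros of a Siegel modular form on a pencil of quartic double solids with five fixed nodes, and does not use the Prym map. It also shows that $\Nbar$ is rigid and that all other prime divisors have slope at least $116/15$.
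\end{abstract}
\maketitle

\section*{Introduction}

Having a singular theta divisor is a codimension one condition on the moduli space $\calA_g$ of complex principally polarized abelian varieties. For $g\geq 4$ the resulting Andreotti-Mayer divisor consists of the theta-null divisor and exactly one further irreducible component $N_0'$, see \cite{Deb}. Let $\Abar_g$ be the perfect cone compactification, $D$ its irreducible boundary divisor and $\lambda_1$ the Hodge class. For $g=5$, Mumford's formula \cite{Mum} for the class of the closure of $N_0'$ reads
\begin{equation}\label{class}
[\Nbar]=108\lambda_1-14D.
\end{equation}
An effective divisor $E$ of class $a\lambda_1-bD$ has slope $s(E):=a/b$ if $b>0$, and infinite slope otherwise. The infimum of these numbers is the slope $s(\Abar_g)$ of the moduli space.

After a lower bound for $s(\Abar_5)$ was found in \cite{GSM}, the exact value was determined by Farkas, Grushevsky, Salvati Manni and Verra \cite[Theorem 0.7]{FGSV}. They showed that $s(\Abar_5)=54/7$ and that the Kodaira-Iitaka dimension of $\Nbar$ is less than $\dim\Abar_5$. Their theorem is one of the inputs to Wang's recent work \cite{Wan} on the Kodaira dimension of $\calA_6$. We prove it in the following stronger form:

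\begin{thm}\label{main}
We have $s(\Abar_5)=s(\Nbar)=\frac{54}{7}$ and $\kappa(\Abar_5,\Nbar)=0$.
\end{thm}

The equality $\kappa=0$ was asserted in the published version of \cite{FGSV}. It was withdrawn in 2022, when the intersection numbers of a test curve were corrected. Here both parts of Theorem \ref{main} follow from a gap in the set of slopes:

\begin{thm}\label{gap}
Every prime divisor on $\Abar_5$ other than $\Nbar$ has slope at least $\frac{116}{15}$.
\end{thm}

The argument of \cite{FGSV} takes place on the moduli space of Prym curves of genus $6$. It identifies the components of the pull-back of $\Nbar$ under the Prym map, computes their classes, and parametrizes the ramification divisor by plane sextics with a totally tangent conic. A pencil of such sextics, which has a reducible member requiring separate analysis, then gives a curve of degree $7/2$ on $\lambda_1$ and $27$ on $D$, hence of degree $0$ on $\Nbar$.

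We use instead the linear system $\PP^{14}$ of quartic surfaces $F=0$ singular at five fixed points of $\PP^3$. The intermediate Jacobians of the double solids $w^2=F$ sweep out a divisor in $\calA_5$. Their periods are homogeneous of degree $-3/2$ in $F$, so a modular form of weight $a$ gives a function of $F$ of degree $15a/2$. A general pencil in $\PP^{14}$ has $58$ members with a sixth node, and at each of them this function vanishes at least to the order $b$ of the form along $D$. Therefore either $15a/2\geq 58b$, or the form vanishes on the whole divisor. Since
$$
108\cdot\tfrac{15}{2}-14\cdot 58=-2<0,
$$
that divisor must be $N_0'$, and Theorem \ref{gap} follows. All we need to know about $N_0'$ is its irreducibility and formula (\ref{class}). No result of \cite{FGSV} is used, and neither is any moduli space of curves.

The family itself is classical. Nodal double solids and their Hodge structures were studied by Clemens \cite{Cle}. That the five-nodal ones fill out the branch divisor of the Prym map is explained by Donagi and Smith \cite[V.4]{DS} and by Donagi \cite[4.8]{Don}, who also describes their relation to the Segre cubic. Turning modular forms into polynomials by dividing by a period determinant is Igusa's method for hyperelliptic curves \cite{Igu}. What we add is the observation that this method, applied to a general pencil of five-nodal quartics, determines the slope.

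The paper is organized as follows. In Section 1 we write down the periods of a nodal double solid. In Section 2 we specialize to five nodes, count the singular members of a pencil and compute the rank of the period map. Theorems \ref{main} and \ref{gap} are proved in Section 3.

\section{Nodal double solids and their periods}

Let $\sigma:Y\to\PP^3$ be the blowup of finitely many distinct points; we shall need five and six. We denote the exceptional planes by $E_i$ and set
$$
L:=\sigma^*\calO_{\PP^3}(2)\otimes\calO_Y\Bigl(-\sum E_i\Bigr).
$$
Then $K_Y\cong L^{-2}$, and we fix a nowhere vanishing section $\Omega$ of $K_Y\otimes L^2$. A section $F\in H^0(Y,L^2)$ with zero divisor $S$ defines a double cover
$$
\pi:X=X_F:=\{w^2=F\}\longrightarrow Y
$$
inside the total space of $L$. Put $R:=\{w=0\}\subset X$ and $U=U_F:=X-R$. Each $q\in H^0(Y,L)$, that is, each quadric through the given points, defines a holomorphic $3$-form
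$$
\omega_q:=\frac{q\,\Omega}{w^3}
$$
on $U$. A superscript $-$ will denote the anti-invariant part under $w\mapsto -w$. The description of $H^{2,1}$ by quadrics goes back to \cite{Cle}; we need it in the following form.

\begin{prop}\label{forms}
Assume that $S$ is smooth. Then $H^i(X,\calO_X)=0$ for $i>0$, and restriction identifies $H^3(X,\QQ)$ with $H^3(U,\QQ)^-$. Under this identification, $q\mapsto[\omega_q]$ is an isomorphism $H^0(Y,L)\to H^{2,1}(X)$.
\end{prop}

\begin{proof}
Since $\mathbf R\sigma_*L^{-1}=\calO_{\PP^3}(-2)$, all cohomology groups of $L^{-1}$ vanish. The first claim follows from $\pi_*\calO_X=\calO_Y\oplus L^{-1}$. In the Gysin sequence
$$
H^1(R)\to H^3(X)\to H^3(U)\to H^2(R)
$$
the involution acts trivially on the outer terms, while the invariant part of $H^3(X)$ is $H^3(Y)=0$. This gives the second claim. The identification respects Hodge filtrations, so $H^{2,1}(X)=\Fil^2H^3(U)^-$.

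As $R$ is smooth, the Hodge filtration is computed by the order of poles along $R$, see \cite[3.1.11 and 3.2.13]{Del}. Precisely, $\Fil^2H^3(U)$ is the third hypercohomology group of the complex $\Omega^2_X(R)\to\Omega^3_X(2R)$ placed in degrees $2$ and $3$. The anti-invariant local sections of these two sheaves are $\alpha/w$ with $\alpha$ in $\Omega^2_Y\otimes L\cong T_Y\otimes L^{-1}$, and $q\,\Omega/w^3$ with $q$ in $L$. We obtain an exact sequence
$$
H^0(T_Y\otimes L^{-1})\to H^0(L)\to H^{2,1}(X)\to H^1(T_Y\otimes L^{-1}).
$$
To see that the outer terms vanish, tensor the tangent sequence of the blowup
\begin{equation}\label{blowup}
0\to T_Y\to\sigma^*T_{\PP^3}\to\bigoplus_i T_{E_i}(-1)\to 0
\end{equation}
with $L^{-1}$. The middle term then has the cohomology of $T_{\PP^3}(-2)$, and the last is a sum of copies of $T_{\PP^2}(-2)$. By the Euler sequence, neither bundle has any cohomology.
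\end{proof}

Suppose that $S$ is smooth, and fix a basis $q_1,\dots,q_g$ of $H^0(Y,L)$. For a symplectic basis $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ of $H_3(X,\ZZ)/\mathrm{torsion}$, we set
\begin{equation}\label{periods}
A:=\Bigl(\int_{\alpha_j}[\omega_{q_i}]\Bigr)_{i,j},\qquad
B:=\Bigl(\int_{\beta_j}[\omega_{q_i}]\Bigr)_{i,j},\qquad \tau:=A^{-1}B.
\end{equation}
By Proposition \ref{forms} we have $H^1(X,\CC)=0$ and $H^{3,0}(X)=0$. The Hodge-Riemann relations therefore show that $A$ is invertible and that $\tau$ lies in the Siegel upper half-space $\HH_g$, once the sign of the intersection form is suitably fixed. The image of $\tau$ in $\calA_g$ is the intermediate Jacobian $J(F)$ of $X_F$. Locally in $F$, the matrices $A$, $B$ and $\tau$ are holomorphic.

\section{Quartics with five nodes}

From now on $Y$ is the blowup of the coordinate points $p_1,\dots,p_4$ and of $p_5=[1:1:1:1]$. Thus $L^3=8-5=3$. We write
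$$
V:=H^0(Y,L),\qquad W:=H^0(Y,L^2),
$$
and let $W^\circ\subset W$ be the open set of sections with smooth zero divisor. Since $\dim V=5$, we have a period map $J:W^\circ\to\calA_5$.

We recall a classical fact, see \cite[9.4.4]{Dol}. The system $|L|$ defines a morphism $\varphi:Y\to\PP^4$ onto the Segre cubic, an irreducible cubic threefold whose singularities are ten ordinary double points. It contracts the proper transforms of the ten lines $\langle p_i,p_j\rangle$ to these points, and is an isomorphism over the smooth locus.

The quartics singular at $p_1,\dots,p_4$ are spanned by the $19$ monomials with all exponents at most $2$. The gradient of a monomial at $p_5$ is its exponent vector, and these vectors span $\CC^4$. Hence $\dim W=15$. Since the Segre cubic lies on no quadric, multiplication gives an isomorphism
\begin{equation}\label{sym}
\Sym^2V\cong W.
\end{equation}

\begin{prop}\label{count}
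A general pencil in $|L^2|$ has exactly $58$ singular members. Each has a single singular point, which is an ordinary double point lying neither on the base curve nor on any $E_i$.
\end{prop}

\begin{proof}
By (\ref{sym}), a singularity at $y\in Y$ imposes $1+\rk d\varphi_y$ conditions on $|L^2|=\PP^{14}$. The rank is $3$ away from the ten lines. It is $2$ along them, because the small resolution of a node is locally $(u,v,s)\mapsto(u,v,su,sv)$. The members singular at a point of one of the lines thus form a set of dimension at most $1+11$, and those singular at some other point of $\bigcup E_i$ form a set of dimension at most $2+10$. A general pencil misses both sets.

Away from the lines, $|L^2|$ embeds $Y$ as the smooth locus of a projective variety. A general pencil meets the dual variety only if the latter is a hypersurface, and then only at general points. By biduality \cite[Chapter 1]{GKZ}, each such point is a hyperplane tangent at exactly one smooth point, where the section has an ordinary double point. By Bertini's theorem the base curve $\Gamma$ is a transverse intersection, so every member is smooth along $\Gamma$.

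Let $n$ be the number of singular members. The smooth members are $K3$ surfaces, with topological Euler characteristic $24$, and the nodal ones have Euler characteristic $23$. We have $\chi(Y)=4+5\cdot2=14$, while adjunction gives $\chi(\Gamma)=-8L^3=-24$. Using the fibration $\mathrm{Bl}_\Gamma Y\to\PP^1$, we find
$$
2\cdot24-n=\chi(\mathrm{Bl}_\Gamma Y)=\chi(Y)+\chi(\Gamma)=-10,
$$
that is, $n=58$.
\end{proof}

Next we show that the image of $J$ has dimension $14$. This is known from the theory of Prym varieties \cite[4.8]{Don}. We give a direct proof, using Green's approach \cite{Gre} to infinitesimal Torelli theorems.

\begin{prop}\label{rank}
At every $F\in W^\circ$, the differential of $\tau$ has rank $14$.
\end{prop}

\begin{proof}
Let $\calT:=T_Y(-\log S)$. The logarithmic volume form $\Omega/F$ trivializes $\wedge^3\calT$ and identifies $\Omega^p_Y(\log S)$ with $\wedge^{3-p}\calT$. The bundle $\Sigma$ of differential operators of order at most one on $L^2$ sits in two exact sequences
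\begin{equation}\label{atiyah}
0\to\calO_Y\to\Sigma\to T_Y\to0,\qquad
0\to\calT\to\Sigma\xrightarrow{\partial\mapsto\partial F}L^2\to0.
\end{equation}
The extension class of the first is a non-zero multiple of $c_1(L)$. We denote that of the second by $\xi\in H^1(\calT\otimes L^{-2})$, and make two observations.

\smallskip
(i) \emph{The map $W\to H^1(\calT)$, $G\mapsto G\xi$, is surjective with kernel $\CC F$.} Indeed, $\mathrm{PGL}_4$ acts simply transitively on projective frames, so $H^0(T_{\PP^3})\to\bigoplus T_{p_i}\PP^3$ is bijective. By (\ref{blowup}) we get $H^0(T_Y)=H^1(T_Y)=0$. Hence $H^0(\Sigma)=\CC$ and $H^1(\Sigma)=0$, and (i) follows from the second sequence in (\ref{atiyah}).

\smallskip
(ii) \emph{The map $\wedge\,\xi:H^1(\calT)\to H^2(\wedge^2\calT\otimes K_Y)$ is injective.} Take second exterior powers in (\ref{atiyah}) and tensor with $K_Y\cong L^{-2}$ to obtain
$$
0\to\Omega^2_Y\to\wedge^2\Sigma\otimes K_Y\to\Omega^1_Y\to0,
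$$
$$
0\to\wedge^2\calT\otimes K_Y\to\wedge^2\Sigma\otimes K_Y\to\calT\to0.
$$
Up to a non-zero scalar, the coboundary $H^{1,1}(Y)\to H^{2,2}(Y)$ of the first sequence is multiplication by $c_1(L)$. It is injective, since the form $(x,x')\mapsto L\cdot x\cdot x'$ has matrix $\mathrm{diag}(2,-1,\dots,-1)$ in the basis given by the hyperplane class and the $E_i$. As $H^1(\Omega^2_Y)=0$, we conclude that $H^1(\wedge^2\Sigma\otimes K_Y)=0$. The coboundary of the second sequence, which is $\pm\wedge\xi$, is therefore injective.

\smallskip
For $G\in W$, local operators $\partial$ with $\partial F=G$ trivialize the family $X_{F+tG}$ to first order. Its Kodaira-Spencer class is thus $\pm G\xi$, where we view $\calT$ as the invariant part of $\pi_*T_X$. By Griffiths' theorem \cite[I, Chapter 10]{Voi}, the derivative of the period map in the direction $G$ is the contraction $H^1(\Omega^2_X)\to H^2(\Omega^1_X)$ with this class. Since $(\pi_*\Omega^p_X)^-=\Omega^p_Y(\log S)\otimes L^{-1}$, see \cite[Lemma 3.16]{EV}, it is up to sign the map
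$$
G\xi\,\wedge:H^1(\calT\otimes L^{-1})\to H^2(\wedge^2\calT\otimes L^{-1}).
$$
Suppose that this map is zero. Then for all $q,q'\in V$,
$$
(G\xi\wedge\xi)\wedge(qq'\xi)=G\xi\wedge q\xi\wedge q'\xi=0\quad\text{in }H^3(K_Y).
$$
By (\ref{sym}) and (i), the classes $qq'\xi$ span $H^1(\calT)$, which is Serre dual to $H^2(\wedge^2\calT\otimes K_Y)$. Hence $G\xi\wedge\xi=0$. Now (ii) gives $G\xi=0$, and (i) gives $G\in\CC F$. Conversely, rescaling $F$ does not change $X_F$, so the kernel of $d\tau$ is exactly $\CC F$.
\end{proof}

\section{The slope of $\Abar_5$}

We recall the dictionary between divisors and modular forms, see \cite{Mum} or \cite[Section 2]{GIMS}. Write a point of $\HH_5$ as $\tau=\left(\begin{smallmatrix}\tau'&\zeta\\{}^t\zeta&\tau_{55}\end{smallmatrix}\right)$ with $\tau'\in\HH_4$. A non-zero modular form $f$ of weight $a$ for $\mathrm{Sp}(10,\ZZ)$ has a Fourier-Jacobi expansion
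\begin{equation}\label{FJ}
f(\tau)=\sum_{k\geq b}f_k(\tau',\zeta)\,u^k,\qquad u:=e^{2\pi i\tau_{55}},\quad f_b\neq0,
\end{equation}
which converges in a neighbourhood of $\HH_4\times\CC^4\times\{u=0\}$. We call $b\geq0$ the \emph{order} of $f$. The closure in $\Abar_5$ of the zero divisor of $f$ has class $a\lambda_1-bD$. The classes $\lambda_1$ and $D$ form a basis of the rational divisor class group, and every prime divisor other than $D$ has a positive multiple arising in this way, with $a>0$.

\begin{thm}\label{vanishing}
A modular form on $\HH_5$ of weight $a>0$ and order $b$ with $15a<116b$ vanishes on $J(W^\circ)$.
\end{thm}

We first derive the results of the Introduction from this statement.

\begin{proof}[Proof of Theorems \ref{main} and \ref{gap}]
Define a linear function on divisor classes by
$$
\rho(a\lambda_1-bD):=15a-116b.
$$
Note that $\rho(D)>0$. By Theorem \ref{vanishing}, a prime divisor with $\rho<0$ contains $J(W^\circ)$. Two distinct prime divisors meet in dimension at most $13$, so Proposition \ref{rank} shows that at most one prime divisor has $\rho<0$. By (\ref{class}) we have $\rho(\Nbar)=1620-1624=-4$. Hence $\rho\geq0$ on every other prime divisor, which is Theorem \ref{gap}.

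Since $\frac{116}{15}>\frac{54}{7}$, the inequality $7a\geq54b$ holds for every prime divisor, and so for every effective divisor. Equality holds for $\Nbar$, thus $s(\Abar_5)=\frac{54}{7}$.

Finally, let $E$ be an effective divisor of class $m[\Nbar]$. Write $E=c\,\Nbar+E'$, where $E'$ is effective and does not contain $\Nbar$. Then $0\leq\rho(E')=4(c-m)$. So $E-m\Nbar$ is an effective divisor of class zero on a projective variety, and therefore $E=m\Nbar$. This proves that $\kappa(\Abar_5,\Nbar)=0$.
\end{proof}

We turn to Theorem \ref{vanishing}. Given a modular form $f$ of weight $a>0$ and order $b$, we set, in the notation of (\ref{periods}),
$$
\widehat f(F):=\frac{f(\tau)}{(\det A)^a},\qquad F\in W^\circ.
$$
A change of symplectic basis multiplies the numerator and the denominator by the same automorphy factor, so $\widehat f$ is a holomorphic function on $W^\circ$. For $c\in\CC^*$, the isomorphism $X_F\to X_{c^2F}$ given by $w\mapsto cw$ pulls $\omega_q$ back to $c^{-3}\omega_q$. As $A$ is a $5\times5$ matrix,
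\begin{equation}\label{homog}
\widehat f(c^2F)=c^{15a}\,\widehat f(F).
\end{equation}

\begin{lm}\label{local}
Let $F_t=F_0+tG$ be a pencil as in Proposition \ref{count}, with $F_0$ a singular member. Then $\widehat f(F_t)=O(|t|^b)$ as $t\to0$.
\end{lm}

\begin{proof}
We write $X_t$ and $U_t$ for $X_{F_t}$ and $U_{F_t}$, and let $y\in Y$ be the singular point of $F_0=0$. Since $G(y)\neq0$, the total space of the family $X_t$ is smooth near $X_0$, and the function $t$ has a single critical point there, which is non-degenerate. We shall prove that $f(\tau(t))=O(|t|^b)$ and that $1/\det A(t)$ is bounded.

\smallskip
\emph{Step 1: the map $V\to H^3(U_0,\CC)$, $q\mapsto[\omega_q]$, is injective.} Trivialize $L$ near $y$ and choose coordinates centred at $y$ in which $F_0=z_1^2+z_2^2+z_3^2$. Then $\omega_q=h(z)\,w^{-3}\,dz_1\wedge dz_2\wedge dz_3$, where $h$ is $q$ times a unit. For small $\varepsilon>0$, consider the $3$-cycle
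$$
\gamma_0:=\{(z,w):\ |w|=\varepsilon,\ z=wx,\ x\in S^2\subset\mathbf R^3\}\subset U_0.
$$
On it we have $\omega_q=h(wx)\,\frac{dw}{w}\wedge\mathrm{vol}_{S^2}$, so by Cauchy's formula
\begin{equation}\label{cauchy}
\int_{\gamma_0}\omega_q=\pm8\pi^2i\,h(0).
\end{equation}
Thus $[\omega_q]\neq0$ if $q(y)\neq0$.

Suppose now that $q\neq0$ and $q(y)=0$. The blowup $Y'$ of $Y$ at $y$ is a blowup of $\PP^3$ at six distinct points, and we mark with a prime the objects attached to it in Section 1. The sections $q$ and $F_0$ give sections of $L'$ and $L'^{\,2}$, the second with smooth zero divisor. By Proposition \ref{forms}, the form $\omega_q$ has non-zero class on the corresponding variety $U'\supset U_0$. The complement $Z:=U'-U_0$ is the smooth affine quadric $x_1^2+x_2^2+x_3^2=1$, which retracts onto $S^2$. As $H^1(Z)=0$, the Gysin sequence shows that $H^3(U')\to H^3(U_0)$ is injective. This completes Step 1.

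\smallskip
\emph{Step 2: the monodromy.} For small $t$, a compact $3$-cycle $\gamma$ in $U_0$ is carried to a cycle $\gamma(t)$ in $U_t$ by multiplying $w$ by $(1+tG/F_0)^{1/2}$. This family of cycles is single-valued, so its class in $H_3(X_t)$ is invariant under the monodromy around $t=0$. Moreover,
\begin{equation}\label{transport}
\int_{\gamma(t)}\omega_q=\int_\gamma\,(1+tG/F_0)^{-3/2}\,\omega_q
\end{equation}
is holomorphic at $t=0$.

The cycle $\gamma_0(t)$ lies in the Milnor fibre of the critical point, so it is homologous to a multiple of the vanishing cycle $\delta$. Since $|L|$ has no base points, (\ref{cauchy}) and (\ref{transport}) show that it pairs non-trivially with some class $[\omega_q]\in H^3(X_t)$. Hence $\delta$ is not torsion. Choose the symplectic basis so that $\delta$ is a multiple of $\alpha_5$. By the Picard-Lefschetz formula \cite[II, Chapter 3]{Voi}, the monodromy is $\gamma\mapsto\gamma\pm(\gamma\cdot\delta)\delta$. It therefore sends $\beta_5$ to $\beta_5+n\alpha_5$ for some integer $n\neq0$, and fixes the other basis vectors. Consequently
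$$
\tau(t)=\frac{n\log t}{2\pi i}\,\mathrm{diag}(0,0,0,0,1)+\tau_0(t),
$$
where $\tau_0$ is single-valued and holomorphic on a punctured disc.

\smallskip
\emph{Step 3: the numerator.} For $v\in\ZZ^5$, the function
$$
\exp\bigl(2\pi i\,{}^tv\,\tau(t)\,v\bigr)=t^{nv_5^2}\exp\bigl(2\pi i\,{}^tv\,\tau_0(t)\,v\bigr)
$$
has absolute value at most $1$, so it extends holomorphically over $t=0$. By the argument principle it vanishes there to order exactly $nv_5^2$. It follows that $n\geq1$ and that ${}^tv\,\tau_0\,v$ extends holomorphically for every $v$. Hence so does $\tau_0$. The block $\tau'(0)$ has positive definite imaginary part, by the mean value property. Finally $u(t)$ is $t^n$ times a unit, and (\ref{FJ}) gives $f(\tau(t))=O(|t|^b)$.

\smallskip
\emph{Step 4: the denominator.} By Step 1 and (\ref{transport}), there are integral cycles $\gamma_1,\dots,\gamma_5$ in $U_0$ such that the matrix
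$$
P(t):=\Bigl(\int_{\gamma_j(t)}\omega_{q_i}\Bigr)_{i,j}
$$
is holomorphic and invertible at $t=0$. Being invariant, the classes $\gamma_j(t)$ are combinations of $\alpha_1,\dots,\alpha_5,\beta_1,\dots,\beta_4$ with constant coefficients. Therefore $P(t)=A(t)M(t)$, where each column of $M(t)$ is a constant combination of the columns of the identity matrix and the first four columns of $\tau(t)$. These are bounded by Step 3, and so $1/\det A=\det M/\det P$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Suppose that $f$ does not vanish on $J(W^\circ)$. Choose general $F,G\in W^\circ$, so that $\widehat f(F)\neq0$ and Proposition \ref{count} applies to the pencil they span. The function $t\mapsto\widehat f(F+tG)$ is holomorphic outside $58$ points of $\CC$. By Lemma \ref{local}, it extends to an entire function vanishing to order at least $b$ at each of them. By (\ref{homog}),
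$$
\bigl|\widehat f(F+tG)\bigr|=|t|^{15a/2}\,\bigl|\widehat f(G+t^{-1}F)\bigr|=O\bigl(|t|^{15a/2}\bigr)\qquad\text{as }t\to\infty.
$$
It is thus a non-zero polynomial of degree at most $15a/2$. Counting its zeros gives $58b\leq15a/2$, contrary to the hypothesis.
\end{proof}

\begin{rem}
Theorem \ref{gap} also bounds the moving slope $s'(\Abar_5)$, the infimum of the slopes of effective divisors whose stable base locus has codimension at least two. Some multiple of such a divisor is equivalent to an effective divisor not containing $\Nbar$. Together with the upper bound of \cite[Corollary D]{GIMS}, this gives
$$
7.733\ldots=\frac{116}{15}\leq s'(\Abar_5)\leq\frac{271}{35}=7.742\ldots
$$
We do not know whether either bound is sharp.
\end{rem}

\end{document}
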